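\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm,booktabs}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{SNO and XENONnT constraints on tensor neutrino-quark interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The first COHERENT limits on tensor neutrino-quark couplings assumed a coherent enhancement that is now known to be absent at leading order. The corrected limits are weak, especially for $\nu_\tau$. We show that, in the allowed approximation, tensor couplings change the deuteron breakup rate exactly as suitably chosen axial couplings do. The neutral-current data of SNO then give $|\epsilon^{u}-\epsilon^{d}|<0.12$ at 90\% C.L. for flavor-universal couplings, and $0.25$ for $\nu_\tau$ alone. For a coupling to one quark, the $\nu_\tau$ limit is about an order of magnitude below the estimated reach of present coherent-scattering data. An independent combination, $2\epsilon^u-\epsilon^d$, induces a magnetic moment. If nothing cancels this moment, lattice QCD and XENONnT bound the combination by $7.2\times10^{-3}$ in the universal case. Together the two results leave no unconstrained direction in the complex flavor matrices $\epsilon^u$ and $\epsilon^d$. Light mediators and the simultaneous presence of other interactions are also treated.
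\end{abstract}

\maketitle

\section{Introduction}

Soon after the discovery of coherent elastic neutrino-nucleus scattering (CE$\nu$NS)~\cite{COH17}, Papoulias and Kosmas~\cite{PK} used the data to constrain the weak mixing angle, vector and tensor nonstandard interactions (NSIs), electromagnetic properties, sterile mixing and new mediators. The process has since been measured on germanium with accelerator and reactor neutrinos~\cite{COHGe,CONUS}, and xenon detectors have reported evidence for it with solar neutrinos~\cite{Xe}. Most of these tests of the Standard Model (SM) have improved accordingly~\cite{Atzori,Demirci}.

The tensor couplings are an exception. Reference~\cite{PK} quoted limits of $0.013$ for up quarks and $0.011$ for down quarks, using a cross section in which the nucleon amplitudes add like vector charges. The leading tensor amplitude is proportional to the nucleon spin, however, and largely cancels in a heavy nucleus~\cite{ATZ,HMS}. Those limits therefore do not apply to the quark couplings. Liao, Tang and Zhang~\cite{LTZ} showed that a coherent term survives at order $q/m_N$, where $q$ is the momentum transfer and $m_N$ the nucleon mass. Including this term, Flores, Miranda and Sanchez Garcia~\cite{Flores} find COHERENT less sensitive than deep inelastic scattering (DIS), which gives at 90\% C.L.
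\begin{equation}
|\epsilon^{q}_{ee}|<0.122\,,\qquad |\epsilon^{q}_{\mu\mu}|<0.021
\label{eq:DIS}
\end{equation}
(see also Ref.~\cite{Escrihuela}). These bounds require a mediator heavier than several GeV and do not cover $\epsilon^q_{\tau\tau}$. The only neutrino-nucleus limits on $\epsilon^q_{\tau\tau}$ known to us come from solar CE$\nu$NS in xenon, treated with the full nuclear response in Ref.~\cite{LTZ}. Chen, Zheng and Zhang~\cite{CZZ} obtained indirect limits from the induced magnetic moment, with a hadronic ambiguity of a factor of three and with one combination of couplings left free.

A spin-dependent interaction is best sought in a reaction that is also spin dependent in the SM. Deuteron breakup at the Sudbury Neutrino Observatory (SNO)~\cite{SNO} is such a reaction, and it has long been used to bound axial NSIs~\cite{Davidson,Coloma}. It is a classic result of $\beta$-decay theory that axial and tensor currents share the Gamow-Teller matrix element~\cite{JTW}. Clarke and Pospelov~\cite{CP} recently applied SNO data to dark matter with either type of coupling. We are not aware of an earlier SNO limit on tensor neutrino-quark couplings.

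Here we derive this limit for an arbitrary flavor structure and combine it with an updated magnetic-moment bound. No new fit or simulation is involved: the numbers follow from the formulas below and from published results. Our improvement concerns the tensor sector of Ref.~\cite{PK} only.

Section~\ref{sec:SM} gives the breakup cross section and the excess rate that SNO allows. The limits are derived and compared with earlier ones in Sec.~\ref{sec:BSM}, and Sec.~\ref{sec:concl} concludes.

\section{Deuteron breakup within the SM and the SNO experiment}
\label{sec:SM}

Consider $\nu+d\to\nu'+n+p$. The neutrinos have energies $E,E'$ and directions $\bm n,\bm n'$, with $\cos\theta=\bm n\cdot\bm n'$. At solar energies the reaction is described by the allowed approximation, which neglects nucleon velocities and the variation of the lepton waves across the deuteron. The spin-dependent Hamiltonian is
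\begin{equation}
H=\sqrt2\,G_F\,(\chi'^\dagger\bm\sigma\chi)\cdot
\left(c_p\bm\sigma_p+c_n\bm\sigma_n\right).
\label{eq:H}
\end{equation}
Here $\chi,\chi'$ are unit two-component neutrino spinors, and $c_{p,n}$ are flavor matrices whose column index labels the incoming neutrino. The SM with axial NSIs contains the term
\begin{equation}
\mathcal L_A=\sqrt2\,G_F\sum_{q=u,d}
\left[\bar\nu_L\gamma^\mu(g_A^q+\epsilon^{qA})\nu_L\right]
(\bar q\gamma_\mu\gamma_5q)\,,
\end{equation}
with $g_A^u=-g_A^d=1/2$. Up to an overall sign, it gives
\begin{equation}
C\equiv c_p-c_n=g_A\left(1+\epsilon^{uA}-\epsilon^{dA}\right),
\label{eq:CA}
\end{equation}
where $g_A=1.275$.

The nuclear operator in Eq.~(\ref{eq:H}) equals $(c_p+c_n)\bm S+C\bm G$, where $\bm S$ is the total spin and $\bm G=(\bm\sigma_p-\bm\sigma_n)/2$. The first term leaves the two nucleons in a spin triplet, while the second takes them to a singlet. Since the nuclear force conserves $\bm S^2$, the two terms do not interfere once final spins are summed. The triplet channel is negligible in the SM, and we keep only the singlet one. For an unpolarized deuteron, rotational invariance gives
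\begin{equation}
\frac13\sum_{m,f}\langle f|G^i|d,m\rangle\langle f|G^j|d,m\rangle^*
\delta(\omega_f-\omega)=\delta^{ij}W(\omega)\,,
\label{eq:W}
\end{equation}
where $\omega_f$ is the excitation energy and $\omega=E-E'$.

The incoming neutrino is left-handed. Let $h=\pm1$ be the sign of the outgoing helicity, so that $h=-1$ in the SM. The lepton tensor is
\begin{equation}
\ell^{ij}=\tfrac14\Tr\left[(1+h\,\bm\sigma\!\cdot\!\bm n')\,\sigma^i\,
(1-\bm\sigma\!\cdot\!\bm n)\,\sigma^j\right],
\end{equation}
and its symmetric part is
\begin{equation}
\ell^{(ij)}=\tfrac12\left[\delta^{ij}(1+h\cos\theta)
-h\,(n^in'^j+n^jn'^i)\right].
\label{eq:ell}
\end{equation}
The trace is $(3+h\cos\theta)/2$. For a flux with flavor density matrix $\rho(E)$, the golden rule then yields
\begin{equation}
\frac{d^2\sigma}{dE'd\Omega}=\frac{G_F^2E'^2}{4\pi^2}
(3+h\cos\theta)\,W(\omega)\,\Tr\left[\rho\,C^\dagger C\right].
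\label{eq:xs}
\end{equation}
SNO counts thermalized neutrons and does not observe the outgoing neutrino. The angular integration removes $h$, so the signal at each energy depends on the interaction only through $\Tr[\rho\,C^\dagger C]$. The function $W$ will not be needed.

Solar neutrinos arrive as a mixture of mass eigenstates, $\rho=\sum_kp_k|\nu_k\rangle\langle\nu_k|$. With $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$, adiabatic propagation gives
\begin{equation}
\begin{aligned}
p_{1,2}&=\tfrac12c_{13}^2(1\pm\cos2\theta_m)\,,\qquad p_3\simeq s_{13}^2\,,\\
\cos2\theta_m&=\frac{\cos2\theta_{12}-b}
{\sqrt{(\cos2\theta_{12}-b)^2+\sin^22\theta_{12}}}\,,
\end{aligned}
\label{eq:MSW}
\end{equation}
where $b=2EVc_{13}^2/\Delta m^2_{21}$. We use $s_{12}^2=0.309(9)$ and $\Delta m_{21}^2=7.5\times10^{-5}\,\mathrm{eV}^2$~\cite{JUNO}, and $s_{13}^2=0.022$. The mean potential $V$ at production is $6.8\times10^{-12}$~eV for $^8$B neutrinos and $4.7\times10^{-12}$~eV for $pp$ neutrinos~\cite{HLS}. At the typical detected energies, 9~MeV and 0.3~MeV,
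\begin{equation}
\begin{aligned}
p^{\rm B}&\simeq(0.10,\,0.88,\,0.02)\,,\\
p^{pp}&\simeq(0.66,\,0.32,\,0.02)\,.
\end{aligned}
\label{eq:p}
\end{equation}

The flavor fractions are $w_\alpha=\sum_kp_k|U_{\alpha k}|^2$. For $0.41\le s_{23}^2\le0.59$ and any $CP$ phase,
\begin{equation}
\begin{aligned}
|U_{\mu2}|^2&\ge(c_{12}c_{23}-s_{12}s_{13}s_{23})^2\ge0.219\,,\\
|U_{\mu1}|^2&\ge(s_{12}c_{23}-c_{12}s_{13}s_{23})^2\ge0.068\,,
\end{aligned}
\end{equation}
and the same numbers hold for $\tau$. Unitarity and Eq.~(\ref{eq:p}) give
\begin{equation}
\begin{aligned}
w^{\rm B}_e&\simeq0.34\,,& w^{\rm B}_{\mu,\tau}&\ge0.22\,,\\
w^{pp}_e&\simeq0.54\,,& w^{pp}_{\mu,\tau}&\ge0.17\,.
\end{aligned}
\label{eq:w}
\end{equation}
Spectral averaging and regeneration in the Earth affect these fractions by about $0.01$ or less. For any flavor matrix $X$ we define
\begin{equation}
\|X\|_{\rm B}^2=\Tr\left[\rho_{\rm B}X^\dagger X\right],
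\end{equation}
where $\rho_{\rm B}$ is $\rho(E)$ averaged over SM breakup events. The norm $\|X\|_{pp}$ is defined in the same way for the low-energy flux.

Let $\Delta$ be the fractional excess of the breakup rate over the SM prediction. Coloma \emph{et al.}~\cite{Coloma} performed a global oscillation fit in which axial quark couplings act through this rate. With one coupling at a time and $x_\alpha=\epsilon^{uA}_{\alpha\alpha}-\epsilon^{dA}_{\alpha\alpha}$, their 90\% C.L. intervals around the SM are (see also Ref.~\cite{AF})
\begin{equation}
-0.19<x_e<0.13\,,\qquad -0.20<x_\tau<0.15\,.
\label{eq:axial}
\end{equation}
By Eqs.~(\ref{eq:CA}) and (\ref{eq:xs}), such a coupling multiplies the rate at energy $E$ by
\begin{equation}
1+y_\alpha\,\rho_{\alpha\alpha}(E)\,,\qquad y_\alpha=(1+x_\alpha)^2-1\,.
\label{eq:y}
\end{equation}
The first interval thus reads $-0.344<y_e<0.277$. Tensor couplings can only raise the rate. To take no advantage of the slight deficit, we replace the upper end by the half-width, $y_e<0.31$. Since $\Delta=w_e^{\rm B}y_e$, rounding upward gives
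\begin{equation}
\Delta<0.11\qquad(90\%~\text{C.L.})\,.
\label{eq:Delta}
\end{equation}

This value can be checked without the global fit. SNO measured a daytime survival probability of $0.317\pm0.016\pm0.009$ at 10~MeV~\cite{SNO}. It is essentially a ratio of charged- to neutral-current rates, and so scales as $1/(1+\Delta)$. Equation~(\ref{eq:MSW}) with reactor parameters predicts $0.327\pm0.007$. Hence $\Delta=0.03\pm0.06$, consistent with Eq.~(\ref{eq:Delta}).

\section{Constraints on tensor parameters}
\label{sec:BSM}

\subsection{Tensor nonstandard interactions}

We adopt the normalization of Ref.~\cite{Flores}, which is that of Eq.~(\ref{eq:DIS}):
\begin{equation}
\mathcal L_T=-2\sqrt2\,G_F\!\sum_{q=u,d}\epsilon^q_{\beta\alpha}
(\bar\nu_{R\beta}\sigma^{\mu\nu}\nu_{L\alpha})(\bar q\sigma_{\mu\nu}q)
+\mathrm{H.c.}
\label{eq:LT}
\end{equation}
The complex matrices $\epsilon^q$ are defined in the $\overline{\rm MS}$ scheme at 2~GeV, and the states $\nu_R$ are much lighter than 1~MeV. For Majorana neutrinos one sets $\nu_R=\nu_L^c$, takes $\epsilon^q$ antisymmetric and inserts a factor $1/2$, which leaves the amplitudes unchanged. This interaction produces no potential in unpolarized matter~\cite{BGN}. We neglect spin precession in solar magnetic fields and, for now, take all other interactions to be standard.

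In terms of the Dirac spin and velocity matrices,
\begin{equation}
\sigma^{\mu\nu}\otimes\sigma_{\mu\nu}
=2\,\Sigma^k\otimes\Sigma^k+2\,\alpha^k\otimes\alpha^k\,.
\end{equation}
The nucleon matrix element of the second term is of recoil order. In the first term, $\bar q\bm\Sigma q$ reduces to $g_T^q\bm\sigma_p$ in a proton, with the lattice tensor charges $g_T^u=0.784(28)$ and $g_T^d=-0.204(11)$~\cite{Gupta}. In a neutron the two charges are interchanged. We therefore recover Eq.~(\ref{eq:H}), now with $h=+1$ and
\begin{equation}
c_p=4(g_T^u\epsilon^u+g_T^d\epsilon^d)\,,\quad
c_n=4(g_T^d\epsilon^u+g_T^u\epsilon^d)\,.
\end{equation}
It follows that
\begin{equation}
C=4g_T\,\epsilon^-\,,\qquad \epsilon^-\equiv\epsilon^u-\epsilon^d\,,
\end{equation}
where $g_T=g_T^u-g_T^d=0.988(30)$.

The final neutrino helicity differs from the SM one, so the two rates add. Equation~(\ref{eq:xs}) gives
\begin{equation}
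\Delta=\kappa\,\|\epsilon^-\|_{\rm B}^2\,,\qquad
\kappa=\frac{16g_T^2}{g_A^2}=9.6\pm0.6\,.
\label{eq:main}
\end{equation}
The omitted triplet channel can only add events. A limit drawn from Eq.~(\ref{eq:main}) therefore holds with $\epsilon^u+\epsilon^d$ left free.

If only the incoming flavor $\alpha$ interacts, the rate is rescaled at every energy precisely as in Eq.~(\ref{eq:y}), with
\begin{equation}
y_\alpha=\kappa\sum_\beta|\epsilon^-_{\beta\alpha}|^2\,.
\end{equation}
This identity holds for all values of the fluxes and mixing parameters. The likelihood of the tensor model is thus the likelihood of the axial model in a different variable. The upper ends of Eq.~(\ref{eq:axial}) map to $|\epsilon^-_{ee}|=0.17$ and $|\epsilon^-_{\tau\tau}|=0.18$.

Equation~(\ref{eq:main}) is exact in the allowed approximation, for any deuteron wave function and final-state interaction. Corrections from recoil ($E/m_N\simeq1\%$) and from finite momentum transfer are at the level of a few percent or less. Two-body currents change the axial cross section by a few percent~\cite{NSGK}. Their tensor counterpart has not, to our knowledge, been computed for this reaction. Lattice QCD at heavy pion mass finds percent-level nuclear effects in the tensor charges of light nuclei~\cite{NPLQCD}.

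We allow 10\% for these corrections, which is an estimate, and subtract it together with the lattice error. This gives $\kappa=8$, which we use from now on. The limits scale as $\kappa^{-1/2}$. Equations~(\ref{eq:Delta}) and (\ref{eq:main}) yield our main result,
\begin{equation}
\|\epsilon^u-\epsilon^d\|_{\rm B}<\sqrt{0.11/8}\simeq0.12
\quad(90\%~\text{C.L.})\,.
\label{eq:SNO}
\end{equation}

For diagonal matrices, $\|\epsilon^-\|_{\rm B}^2=\sum_\alpha w^{\rm B}_\alpha|\epsilon^-_{\alpha\alpha}|^2$ is a sum of nonnegative terms. With Eq.~(\ref{eq:w}), the limits
\begin{equation}
|\epsilon^-_{ee}|<0.20\,,\qquad
|\epsilon^-_{\mu\mu}|,\ |\epsilon^-_{\tau\tau}|<0.25
\label{eq:flav}
\end{equation}
then hold simultaneously.

Off-diagonal entries can interfere, but they cannot remove the signal. Every eigenvalue of $\rho_{\rm B}$ is at least about $0.02$, so an arbitrary complex matrix obeys
\begin{equation}
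\|\epsilon^-\|_F\equiv\Big(\sum_{\alpha,\beta}|\epsilon^-_{\beta\alpha}|^2\Big)^{1/2}<0.83\,.
\label{eq:frob}
\end{equation}
In the Majorana case, write $\epsilon^-_{jk}=\varepsilon_{jkl}\Lambda_l$ in the mass basis, with $\varepsilon_{jkl}$ the Levi-Civita symbol. Then $\|\epsilon^-\|^2_{\rm B}=\sum_l(1-p^{\rm B}_l)|\Lambda_l|^2$, and $1-p_l^{\rm B}>0.10$ gives
\begin{equation}
\left(|\epsilon^-_{e\mu}|^2+|\epsilon^-_{e\tau}|^2+|\epsilon^-_{\mu\tau}|^2\right)^{1/2}<0.38\,.
\end{equation}

\subsection{Other interactions acting simultaneously}

A weaker limit survives when vector, axial, scalar and pseudoscalar quark couplings are all free. Vector and axial couplings act on the $h=-1$ rate, which cannot be negative. In the allowed approximation a scalar coupling does not act on the nucleon spins, so it does not feed the singlet channel. Only the pseudoscalar coupling interferes with the tensor one. Its nuclear operator is $\bm G\cdot\hat{\bm q}$, where $\bm q=E\bm n-E'\bm n'$.

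By Eq.~(\ref{eq:W}), the components of $\bm G$ along and across $\hat{\bm q}$ contribute separately. The transverse tensor rate therefore cannot be cancelled. For $h=+1$, Eq.~(\ref{eq:ell}) gives
\begin{equation}
\begin{aligned}
(\delta^{ij}-\hat q^i\hat q^j)\ell^{ij}
&=1+(\bm n\cdot\hat{\bm q})(\bm n'\cdot\hat{\bm q})\\
&=\frac{1+\cos\theta}{2}\left(1+\frac{\omega^2}{\bm q^2}\right).
\end{aligned}
\end{equation}
The angular average of this expression is at least $1/2$, while that of the full trace is $3/2$. Hence
\begin{equation}
1+\Delta\ge\frac{\kappa}{3}\,\|\epsilon^-\|_{\rm B}^2\,.
\end{equation}

Vector NSIs can alter the oscillations, so here we replace Eq.~(\ref{eq:Delta}) by a comparison with the solar model. In units of $10^6\,\mathrm{cm^{-2}s^{-1}}$, SNO infers a $^8$B flux of $5.25\pm0.20$~\cite{SNO}. The lower of the two predictions in Ref.~\cite{SSM} is $4.50\pm0.54$. Thus $1+\Delta<1.5$ at 90\% C.L., and
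\begin{equation}
\|\epsilon^-\|_{\rm B}<0.75\,,
\end{equation}
where $\rho_{\rm B}$ now includes any nonstandard matter effect.

\subsection{Induced electromagnetic interactions}

In a weak electromagnetic field, the quark tensor current acquires the vacuum expectation value
\begin{equation}
\langle\bar q\sigma_{\mu\nu}q\rangle=e\,Q_q\,f_\gamma^\perp F_{\mu\nu}\,,
\label{eq:vev}
\end{equation}
where $Q_q$ is the quark charge. Tensor operators consequently generate dipole moments. This mechanism was studied for charged leptons in Ref.~\cite{DJMS} and for neutrinos in Ref.~\cite{CZZ}. The latter work used a constant $c_T$, related to ours by $|f_\gamma^\perp|=14.7\,|c_T|$~MeV, and considered both $|c_T|=1.0$ and $3.2$.

The expectation value~(\ref{eq:vev}) has been computed directly in lattice QCD. For light quarks at 2~GeV, $|f_\gamma^\perp|=45.4(1.5)$~MeV~\cite{Bali20}, corresponding to $|c_T|=3.1$. An earlier calculation gave about 40~MeV~\cite{Bali12}, and we use this smaller value.

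We insert Eq.~(\ref{eq:vev}) in Eq.~(\ref{eq:LT}) and compare with the dipole term $-\frac12\mu_{\beta\alpha}\bar\nu_{R\beta}\sigma^{\mu\nu}\nu_{L\alpha}F_{\mu\nu}$. With $\mu_B=e/2m_e$ and $D\equiv2\epsilon^u-\epsilon^d$, the moment is, up to a sign,
\begin{equation}
\frac{\mu}{\mu_B}=\frac{8\sqrt2}{3}\,G_Fm_e|f_\gamma^\perp|\,D
=0.90\times10^{-9}\,D\,.
\end{equation}
The effective moment measured in solar neutrino-electron scattering is $\|\mu\|_{pp}$. XENONnT bounds it by $6.4\times10^{-12}\mu_B$ at 90\% C.L.~\cite{XENONnT}, so
\begin{equation}
\|2\epsilon^u-\epsilon^d\|_{pp}<7.2\times10^{-3}\,.
\label{eq:dip}
\end{equation}
This result scales linearly with the moment limit and can be rescaled to other analyses, such as Ref.~\cite{DeRomeri}.

Equation~(\ref{eq:dip}) assumes that no other source of dipole moments cancels the induced one. The SNO limit needs no such assumption. Photon exchange does not affect it either. Its spin-flip amplitude is that of a contact coupling of order $e^2|f_\gamma^\perp|\mu_VD/2m_N\sim10^{-2}D$, where $\mu_V=4.7$ is the isovector nucleon moment.

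The two constrained combinations are independent:
\begin{equation}
\epsilon^u=D-\epsilon^-\,,\qquad \epsilon^d=D-2\epsilon^-\,.
\label{eq:invert}
\end{equation}
The triangle inequality now bounds each quark coupling with the other left free. For general matrices, Eq.~(\ref{eq:dip}) and $p_3\simeq0.02$ give $\|D\|_F<0.051$. With Eq.~(\ref{eq:frob}),
\begin{equation}
\|\epsilon^u\|_F<0.9\,,\qquad \|\epsilon^d\|_F<1.8\,.
\end{equation}
For three right-handed neutrinos, this bounds all 36 real parameters at once.

Reference~\cite{LTZ} already pointed out that magnetic moments and nuclear scattering are complementary. The perturbative loop used there is proportional to $m_qQ_q$ and vanishes near $\epsilon^u=\epsilon^d$, where SNO is also insensitive. The larger nonperturbative term moves this zero to $\epsilon^d=2\epsilon^u$, which is what makes Eq.~(\ref{eq:invert}) useful.

\subsection{Light mediators}

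As in Ref.~\cite{LTZ}, we model a mediator of mass $M_T$ by a propagator factor,
\begin{equation}
\epsilon^q(Q^2)=\epsilon^q(0)\,\frac{M_T^2}{M_T^2+Q^2}\,,
\end{equation}
where $Q^2=2EE'(1-\cos\theta)$. The rate is then the contact rate times the average of $M_T^4/(M_T^2+Q^2)^2$ over contact events. This function is convex and decreasing in $Q^2$. By Jensen's inequality, its average is no smaller than its value at any upper bound on $\langle Q^2\rangle$.

The angular distribution $3+\cos\theta$ has $\langle\cos\theta\rangle=1/9$. For $^8$B neutrinos $E<16$~MeV and $E'<E-2.2$~MeV, so
\begin{equation}
\langle Q^2\rangle=\tfrac{16}{9}\langle EE'\rangle<(20~\mathrm{MeV})^2\,.
\end{equation}
Equation~(\ref{eq:SNO}) therefore holds for every $M_T$ if the couplings are evaluated at $Q=20$~MeV. For $M_T\gtrsim1$~MeV the same is true of Eq.~(\ref{eq:dip}), since XENONnT then probes the larger couplings $\epsilon^q(0)$. The DIS limits, by contrast, weaken roughly as $1+Q^2/M_T^2$ with $Q$ of several GeV.

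\subsection{Status of the tensor constraints}

\begin{table}[t]
\begin{tabular}{llccc}
\toprule
Parameter & Data & Universal & $ee$ & $\mu\mu,\ \tau\tau$\\
\midrule
$|\epsilon^u-\epsilon^d|$ & S & 0.12 & 0.20 & 0.25\\
$|2\epsilon^u-\epsilon^d|$ & X & 0.0072 & 0.010 & 0.018\\
$|\epsilon^u|$, $\epsilon^d$ free & S+X & 0.13 & 0.21 & 0.27\\
$|\epsilon^d|$, $\epsilon^u$ free & S+X & 0.25 & 0.41 & 0.52\\
$|\epsilon^u|$, $\epsilon^d=0$ & X & 0.0036 & 0.005 & 0.009\\
$|\epsilon^d|$, $\epsilon^u=0$ & X & 0.0072 & 0.010 & 0.018\\
\bottomrule
\end{tabular}
\caption{Upper limits on flavor-diagonal tensor couplings from SNO (S) and XENONnT (X) at 90\% C.L. The S+X rows enclose the intersection of the two 90\% C.L. regions and are dominated by SNO. Rows that use X assume that the induced moment is not cancelled.}
\label{tab}
\end{table}

Table~\ref{tab} collects the limits on diagonal couplings. To compare them with CE$\nu$NS, we take the dominant coherent term of Ref.~\cite{LTZ}. In our normalization, for a nucleus of mass $M$, form factor $F$ and recoil energy $T_N=q^2/2M$,
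\begin{equation}
\begin{aligned}
\frac{d\sigma_T}{dT_N}&=\frac{4G_F^2M}{\pi}\frac{q^2}{m_N^2}|\mathcal Q_T|^2F^2\,,\\
\mathcal Q_T&=(Z\delta_u+N\delta_d)\,\epsilon^u+(Z\delta_d+N\delta_u)\,\epsilon^d\,.
\end{aligned}
\end{equation}
The nucleon form factors used there give $\delta_u=-3.8\pm2.0$ and $\delta_d=1.2\pm0.6$. For $^{131}$Xe the central values yield $|\mathcal Q_T/\mathcal Q_W|\simeq3.0\,|\epsilon^u+2.0\,\epsilon^d|$, where $\mathcal Q_W\simeq-37$ is the SM vector charge.

The SM cross section is $G_F^2M\mathcal Q_W^2(1-z)F^2/\pi$, with $z=q^2/4E^2$. Setting $F\simeq1$ and integrating above a threshold $z_0$ gives the fractional excess
\begin{equation}
\Delta_{\rm Xe}=\frac{16E^2}{m_N^2}\,\frac{1+z_0}{1-z_0}
\left|\frac{\mathcal Q_T}{\mathcal Q_W}\right|^2.
\end{equation}
For the representative values $E=12$~MeV and $z_0=1/2$, which correspond to a threshold of 1.2~keV,
\begin{equation}
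\Delta_{\rm Xe}\approx0.07\,\|\epsilon^u+2.0\,\epsilon^d\|^2_{\rm B}\,.
\label{eq:Xe}
\end{equation}
This estimate serves only for comparison, and none of our limits depends on it. The gains over earlier work are the following.

\emph{Tau flavor.} Even if xenon detectors reached the precision of Eq.~(\ref{eq:Delta}), they would give only $|\epsilon^u_{\tau\tau}|\lesssim2.7$ and $|\epsilon^d_{\tau\tau}|\lesssim1.3$ for one coupling at a time. SNO gives $0.25$ for both. Present xenon rates are uncertain by several tens of percent. For an allowed excess of 40\%, the gain is a factor of about 20 for up quarks and 10 for down quarks. It is about 4 on the line $\epsilon^d=2\epsilon^u$, where the moment vanishes. The hadronic input is also known to 3\%, against roughly 50\% for $\delta_{u,d}$.

\emph{Degeneracy.} The coherent term on xenon and CsI vanishes near $\epsilon^u=-2\epsilon^d$, which leaves a long allowed strip~\cite{LTZ}. On this line SNO alone requires $|\epsilon^d|<0.04$ for universal couplings.

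\emph{Indirect limits.} In our normalization, the flavor-universal result of Ref.~\cite{CZZ} is $|\epsilon^u|<0.013$ or $0.042$, depending on $c_T$, and twice as much for $\epsilon^d$. Table~\ref{tab} improves on this by a factor of about 4 to 12. This particular gain comes from better inputs to a known mechanism.

Several cases are not improved. For heavy mediators, Eq.~(\ref{eq:DIS}) remains the stronger direct limit for $\nu_e$ and $\nu_\mu$. For $\epsilon^u\simeq\epsilon^d$ with a cancelled moment, CE$\nu$NS remains the better low-energy probe. Stellar cooling, cosmology, and embeddings in an electroweak-invariant theory~\cite{Han} can give stronger bounds under further assumptions.

\section{Conclusions}
\label{sec:concl}

Tensor and axial neutrino-quark interactions break up the deuteron through the same nuclear response. In the allowed approximation they differ only in an angular correlation that SNO does not observe. The existing analysis of the SNO data therefore implies $\|\epsilon^u-\epsilon^d\|_{\rm B}<0.12$ for any flavor structure, and the result extends to light mediators. To our knowledge this is the strongest direct limit on a $\nu_\tau\to\nu_R$ tensor coupling to up or down quarks. Combined with the induced magnetic moment, it confines all up- and down-quark tensor couplings to a bounded region.

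The result also sets a target for coherent scattering. Since $\epsilon^u+2\epsilon^d=3D-5\epsilon^-$, our two limits and the estimate~(\ref{eq:Xe}) leave room for a tensor excess of only about 3\% in the solar CE$\nu$NS rate on xenon. Progress for $\nu_\tau$ may come sooner from neutral-current events at long-baseline experiments, which have already been used for vector and axial NSIs~\cite{AF,GMP}.

\end{document}
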